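\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[itemize]{label=--}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\K}{\mathsf K}
\newcommand{\B}{\mathsf B}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\algo}{\texttt{Cellect}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Learning singular stratifications by optimal transport}
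\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a stratified set from a point cloud when its layers may be singular. A layer is only required to have bounded area and bounded first variation (total mean curvature plus boundary), which allows corners, cusps, open books and arbitrary contacts between sheets. We show that one optimal transport problem learns all such layers: split the standard Gaussian measure into one Laguerre cell of equal mass per data point, and compute the covariance of each cell. From $n$ points of a $d$-dimensional layer, this recovers $d$, the tangent spaces at rate $n^{-1/d}$ and the support at rate $n^{-2/d}$, outside an arbitrarily small fraction of the mass. These rates are minimax optimal and equal those of smooth manifolds. The transport step has no tuning parameter and runs in time polynomial in the sample size and the ambient dimension. The risk bounds do not depend on the ambient dimension, and they hold with any fixed proportion of adversarial outliers, even a majority.
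\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph*{From smooth layers to singular ones}
Data in a large space $\R^D$ often concentrate on several low-dimensional pieces whose dimensions differ~\cite{Brown}. Aamari and Berenfeld~\cite{AB} built a minimax theory for this situation. When each piece is an immersed closed $\mathcal C^2$ manifold with bounded curvature and volume, they recover a layer of dimension $d$ at rate $(\log n/n)^{2/d}$ and its tangent spaces at rate $(\log n/n)^{1/d}$, however the layers cross. The classical assumption of positive reach is thus unnecessary.

Every sheet of their model is still smooth and continues through each of its points. This excludes the basic examples of stratified spaces, such as a square, three pages glued along a binding, or a cusp. The extension to such sets is left open in~\cite[Section~5.2]{AB}. Behind it lies a broader question: how much regularity do the fast rates of manifold estimation really require?

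\paragraph*{A transport approach to local geometry}
Known estimators examine the neighbors of a point at a chosen scale, and their analysis describes these neighborhoods by charts. A general singular set has no uniform charts. We therefore drop neighborhoods and read the geometry in a dual space. An optimal transport from a Gaussian measure to the data assigns a convex cell to each point. We prove that most cells are thin in the tangent directions and wide in all the others.

\subsection{Contribution}

\subsubsection*{Informal results}
We call \emph{layer} a $d$-dimensional rectifiable set $M$ of bounded area, carrying a probability measure of bounded first variation. For a density $\theta$ on a smooth piece with mean curvature vector $H$, the latter condition follows from
\begin{equation}\label{eq:intro}
\int_M \bigl(\theta |H|+|\nabla\theta|\bigr)+\int_{\partial M}\theta\ \le\ \Lambda .
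\end{equation}
This controls the trace of the curvature only, and only on average. Let $P$ be any distribution with a bounded density with respect to that measure. Suppose that a cloud of $N\le n/\alpha$ points contains an i.i.d.\ sample $X_1,\dots,X_n$ from $P$, the other points being arbitrary. Our algorithm \algo{} is given only the cloud. It returns a dimension $\hat d_x$ and a subspace $\wh T_x$ for each point $x$. Below, $c>0$ depends only on $d$, and $C$ does not depend on $D$ or $n$.

\smallskip\noindent\textit{(Identification)}
The expected fraction of the $X_i$ with $\hat d_{X_i}\ne d$ is at most $Cn^{-c}$. In a mixture of layers, the number of layers and their dimensions are found with high probability (Theorem~\ref{thm:dim}).

\smallskip\noindent\textit{(Approximation)}
For all $t\ge1$, all but an expected fraction $Ct^{-c}$ of the sample satisfies
\begin{equation}
\angle\bigl(\wh T_{X_i},T_{X_i}M\bigr)\le t\,n^{-1/d}. \tag{Theorem~\ref{thm:tan}}
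\end{equation}
The union $\wh M$ of the estimated $d$-dimensional discs of radius $tn^{-1/d}\le 1$ satisfies
\begin{equation}
\dist(z,\wh M)\le t^2n^{-2/d} \tag{Theorem~\ref{thm:supp}}
\end{equation}
for all $z$ outside a set of expected $P$-mass $Ct^{-c}$. Neither rate can be improved (Theorem~\ref{thm:lower}).

\paragraph*{Consequences}
The rates of $\mathcal C^2$ manifold estimation hold uniformly over a class defined by two integral bounds. No smoothness, no bound on the number of sheets and no lower bound on the density is needed. The same computation serves all layers at once, and its polynomial running time has an exponent that does not depend on their dimensions (Proposition~\ref{prop:time}).

Our guarantees concern most points, whereas those of~\cite{AB} concern all points. They therefore do not imply the Hausdorff bounds of~\cite{AB} on its smaller model. For singular sets some change of loss is unavoidable, since a single corner already limits the Hausdorff rate to $n^{-1/d}$ (Theorem~\ref{thm:lower}). The polynomial dependence on $t$ is also unavoidable, but we do not determine its best exponent.

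\subsection{Related works}

\paragraph*{Minimax estimation of manifolds and their unions}
For one manifold of positive reach, optimal rates are given in~\cite{Genovese,KimZhou,AL} and a data-driven choice of scale in~\cite{Divol}. Uniform clutter is treated in~\cite{Genovese,AB}. Beyond~\cite{AB}, two works are close to our setting. Boricaud and Buet~\cite{BB} estimate piecewise $\mathcal C^{1,s}$ sets, under Ahlfors regularity conditions on the set and on its singular part. Their rate is at best $n^{-1/(d+2)}$, in a varifold distance that also accounts for the volume measure. They too argue that singularities call for an averaged loss. Martinez, Tang and Lin~\cite{MTL} study generative models and dimension estimation on transversal unions of smooth closed manifolds. We know of no earlier risk bound that is uniform under a first variation constraint.

\paragraph*{Origin of the tools}
\begin{itemize}
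\item \textit{(Shapes of cells)} The idea of reading normals and dimension from Voronoi cells is due to~\cite{AmentaBern,Dey}. Covariances of Voronoi and power cells are used in~\cite{Merigot,Cuel}. Our new ingredient is to force equal Gaussian masses. Diagrams with prescribed masses come from~\cite{AHA}, and they underlie multivariate ranks~\cite{CGHH}.
\item \textit{(Varifolds)} The first variation is the basic quantity of Allard's theory~\cite{Allard}, and it was brought to point clouds in~\cite{BLM}. Our geometric tool, Theorem~\ref{thm:geo}, is a fixed-scale relative of the $\mathcal C^2$-rectifiability theorems of Menne~\cite{Menne} and Santilli~\cite{Santilli21}. These are almost-everywhere statements about one varifold, so we prove the uniform estimate that we need separately. The link between $\mathcal C^2$-rectifiable sets and creases of convex functions appears in~\cite{Alberti}.
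\item \textit{(Transport from a submanifold)} Brendle and Eichmair~\cite{BE} prove Sobolev inequalities by transporting a submanifold to a full-dimensional measure and testing the first variation against the potential. This has recently been done for varifolds~\cite{Gaudet,Tsiamis,Santilli26}. Lemma~\ref{lem:barrier} borrows this idea.
\end{itemize}

\section{Geometric and statistical model}

We identify a linear subspace $T$ with the orthogonal projector onto it, and write $T^\perp=I-T$. The closed ball is $\B(x,r)$, and $\B_T(x,r)=\B(x,r)\cap(x+T)$ is called a \emph{disc}. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\gamma$ for the standard Gaussian measure on $\R^D$.

\subsection{Area and first variation}

A Borel set $M\subset\R^D$ is \emph{$d$-rectifiable} if countably many Lipschitz images of $\R^d$ cover it up to a null set for the Hausdorff measure $\cH^d$. If $\cH^d(M)<\infty$, it has an approximate tangent space $T_x$ at $\cH^d$-almost every point~\cite[\S11]{Simon}. We fix a Borel version of $x\mapsto T_x$ on $M$. For a vector field $\xi$, put $\dv_M\xi(x)=\tr(T_x\,\mathrm D\xi(x))$.

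\begin{definition}[Geometric model]\label{def:geo}
Let $1\le d\le D$ and $A,\Lambda\ge1$. The class $\cV^{(d)}(A,\Lambda)$ consists of the probability measures $\mu=\theta\,\cH^d|_M$, with $M$ bounded and $d$-rectifiable and $\theta>0$, such that
\begin{itemize}
\item[i)] $\cH^d(M)\le A$;
\item[ii)] $\bigl|\int\dv_M\xi\dd\mu\bigr|\le\Lambda\sup|\xi|$ for every $\mathcal C^1$ vector field $\xi$ on $\R^D$.
\end{itemize}
\end{definition}

In other words, $\mu$ is the weight of a rectifiable varifold whose first variation has mass at most $\Lambda$. By the divergence theorem, \eqref{eq:intro} implies ii) for any immersed compact $\mathcal C^2$ manifold with boundary and corners. Condition ii) is convex in $\mu$, because the tangent spaces of two rectifiable sets agree almost everywhere on their intersection. Pieces can hence be glued in any position, which gives open books and curved simplicial complexes. Curvature may blow up, as at the cusp $y^2=x^3$ or at the tip of a cone, and there may be infinitely many pieces. The class also contains soap films bounded by smooth wires, whatever their topology and singular set.

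\subsection{Layers and mixtures}

\begin{definition}[Statistical model]
For $a\ge1$, let $\cP^{(d)}=\cP^{(d)}(A,\Lambda,a)$ be the set of probability measures $P$ such that $P\le a\mu$ for some $\mu\in\cV^{(d)}(A,\Lambda)$. A \emph{stratified mixture} is a distribution $\sum_{k=1}^K\alpha_kP_k$ with $P_k\in\cP^{(d_k)}$, $d_1<\dots<d_K$ and $\min_k\alpha_k\ge\alpha>0$.
\end{definition}

The density $\mathrm dP/\mathrm d\mu$ may be irregular and may vanish. The space $T_x$ is determined by $P$ at $P$-almost every $x$. A component of the model of~\cite{AB}, with curvature, volume and density bounded by $\kappa_{\max}$, $V_{\max}$ and $f_{\max}$, belongs to $\cP^{(d)}$ as soon as $A\ge V_{\max}$, $\Lambda\ge d\kappa_{\max}$ and $a\ge2V_{\max}f_{\max}$. To see this, take for $\mu$ the image of the normalized Riemannian volume under an immersion of nearly minimal volume.

\subsection{Statistical setting}\label{sec:setting}

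We describe the data from the viewpoint of one layer. Let $X_1,\dots,X_n$ be i.i.d.\ with law $P\in\cP^{(d)}$, and fix $\alpha\in(0,1]$. We observe an unlabeled finite set
\[
\cX\supset\{X_1,\dots,X_n\},\qquad N:=\#\cX\le n/\alpha .
\]
The additional points may come from other layers, or be chosen by an adversary who has seen the sample. An adversary can always forge a new layer, so nothing can be claimed about the added points. Our results say that the adversary cannot hide or distort a genuine one.

\section{The \algo{} algorithm}

\subsection{Subspace detection with balanced cells}

Given weights $w:\cX\to\R$, the \emph{Laguerre cell} of $x\in\cX$ is the closed convex set
\[
V_x=\bigl\{y\in\R^D:\ \langle y,x\rangle-w(x)\ge\langle y,x'\rangle-w(x')\text{ for all }x'\in\cX\bigr\}.
\]
There are weights for which every cell has Gaussian mass $1/N$. Sending $V_x$ to $x$ is then the quadratic optimal transport from $\gamma$ to the uniform measure on $\cX$~\cite{AHA}.

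Here is the heuristic behind the method. The cells are subdifferentials of a convex function $u$. Condition ii), applied to $\xi=\nabla u$, bounds the average tangential Hessian of $u$. As sample points are about $n^{-1/d}$ apart, a typical cell should have width $O(n^{-1/d})$ in each of the $d$ tangent directions. These widths already account for a factor $1/n$ in the mass of the cell. Since that mass is $1/N\ge\alpha/n$, the cell cannot be thin in any further direction. Voronoi cells have no such constraint, and they are flattened by nearby sheets or outliers.

\subsection{Dimensions and tangent spaces from sample}

Let $\Sigma_x$ be the covariance matrix of $\gamma$ conditioned on $V_x$. Both the weights and the covariances only need to be computed roughly.

\begin{definition}[Admissible output]
Weights $w$ and symmetric matrices $(\wh\Sigma_x)_{x\in\cX}$ are \emph{admissible} if, for all $x\in\cX$,
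\[
\gamma(V_x)\ge\frac1{2N}\qquad\text{and}\qquad\tfrac14\Sigma_x\preceq\wh\Sigma_x\preceq4\Sigma_x .
\]
\end{definition}

\noindent The algorithm \algo{} proceeds as follows.
\begin{enumerate}
\item Compute admissible weights $w$ and matrices $\wh\Sigma_x$.
\item For each $x$, let $\hat s_1\le\dots\le\hat s_D$ be the square roots of the eigenvalues of $\wh\Sigma_x$, and put $\hat s_{D+1}=1$.
\item Let $\hat d_x$ be an index $j\in\{1,\dots,D\}$ that maximizes $\hat s_{j+1}/\hat s_j$. Let $\wh T_x$ be spanned by eigenvectors of the $\hat d_x$ \emph{smallest} eigenvalues.
\end{enumerate}
None of $d$, $A$, $\Lambda$, $a$, $\alpha$ is used. The reconstruction of the $d$-dimensional layer at resolution $r$ is
\[
\wh M_d(r)=\bigcup_{x\in\cX:\ \hat d_x=d}\B_{\wh T_x}(x,r).
\]

\section{Optimal learning of singular stratifications}

Constants $c>0$ and $C_d$ depend only on $d$. Constants $C$ depend only on $d,A,\Lambda,a,\alpha$. For mixtures, $d$ is replaced by $d_K$. All of them may change from line to line, and \emph{none depends on $D$}.

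\subsection{Geometric loss functions}

We compare subspaces by $\angle(T,T')=\|T-T'\|\in[0,1]$. This equals $\|T'^\perp T\|$ when the dimensions agree, and $1$ otherwise. We measure the proportion of points at which an error exceeds a given level. In the setting of Section~\ref{sec:setting}, $\E^*$ denotes the (outer) expectation over $X_1,\dots,X_n$ of the supremum over all allowed sets $\cX$ and all admissible outputs.

\subsection{Geometric and algorithmic guarantees}

Call a Borel set $Q\subset M$ an \emph{$r$-tile} if, for all $x,z\in Q$,
\[
|x-z|\le r,\qquad\angle(T_x,T_z)\le r,\qquad|T_z^\perp(x-z)|\le r^2 .
\]
The next result replaces the charts of the smooth theory. It is proved in Appendix~\ref{app:geo}.

\begin{theorem}[Structure of a layer at one scale]\label{thm:geo}
Let $\mu\in\cV^{(d)}(A,\Lambda)$, $0<r\le1$ and $t\ge1$.
\begin{enumerate}[label=(\roman*)]
\item There are at most $tr^{-d}$ disjoint $r$-tiles whose union has $\mu$-mass at least $1-Ct^{-c}$.
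\item Let $u:\R^D\to\R$ be convex and $1$-Lipschitz. For all $x$ outside a set of $\mu$-mass $Ct^{-c}$, there is an affine function $\ell\le u$ such that $u-\ell\le tr^2$ on $\B_{T_x}(x,r)$.
\item For all $x$ outside a set of $\mu$-mass $Ct^{-c}$, the average of $\dist(\cdot,M)$ over $\B_{T_x}(x,r)$ is at most $tr^2$.
\end{enumerate}
\end{theorem}

The cells never have to be constructed as polyhedra.

\begin{proposition}[Running time]\label{prop:time}
For any set $\cX$ of $N$ points and any $\delta\in(0,1)$, an admissible output can be computed with probability at least $1-\delta$, using a number of Gaussian draws and arithmetic operations bounded by a universal polynomial in $N$, $D$ and $1/\delta$.
\end{proposition}

\subsection{Main results}

The following results are proved in Appendix~\ref{app:main}. They hold for all sample sizes.

\paragraph*{Stratification identification}

\begin{theorem}[Dimension labeling]\label{thm:dim}
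For every $P\in\cP^{(d)}$,
\[
\E^*\Bigl[\tfrac1n\#\{i:\hat d_{X_i}\ne d\}\Bigr]\le Cn^{-c}.
\]
If $\cX$ is an i.i.d.\ sample of size $N\ge2$ from a stratified mixture, then with probability at least $1-CN^{-c}$, every admissible output satisfies
\[
\bigl\{j:\ \#\{x\in\cX:\hat d_x=j\}\ge N/\log N\bigr\}=\{d_1,\dots,d_K\}.
\]
\end{theorem}

\paragraph*{Stratification estimation}

\begin{theorem}[Tangent space estimation]\label{thm:tan}
For every $P\in\cP^{(d)}$ and $t\ge1$,
\[
\E^*\Bigl[\tfrac1n\#\bigl\{i:\angle(\wh T_{X_i},T_{X_i})>t\,n^{-1/d}\bigr\}\Bigr]\le Ct^{-c}.
\]
\end{theorem}

Integrating in $t$ shows that the $L^p$ average of the angular error is at most $Cn^{-1/d}$ for some $p=p(d)>0$. The comparison is with the tangent space at $X_i$ itself, even when other sheets pass nearby.

\begin{theorem}[Support estimation]\label{thm:supp}
Let $P\le a\mu$ with $\mu=\theta\,\cH^d|_M\in\cV^{(d)}(A,\Lambda)$, and let $n^{-1/d}\le r\le1$. Then
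\[
\E^*\Bigl[P\bigl\{z:\dist(z,\wh M_d(r))>r^2\bigr\}\Bigr]\le C(nr^d)^{-c}.
\]
Conversely, let $\Delta_i$ be the average of $\dist(\cdot,M)$ over the disc $\B_{\wh T_{X_i}}(X_i,r)$. For all $t\ge1$,
\[
\E^*\Bigl[\tfrac1n\#\{i:\Delta_i>tr^2\}\Bigr]\le Ct^{-c}.
\]
\end{theorem}

The default choice $r=(\log N/N)^{1/d}$ requires no model constant. It gives accuracy $(\log N/N)^{2/d}$ on a mass that tends to one, uniformly over the model.

With $r=tn^{-1/d}$ and $t$ fixed, the accuracy is $t^2n^{-2/d}$. The estimator then has the size of a $d$-dimensional set of bounded area: for each $\varepsilon\le r$, it is covered by $B\varepsilon^{-d}$ balls of radius $\varepsilon$, where $B=(3t)^d/\alpha$. Some size constraint is needed for the covering problem to be meaningful, and the lower bound below uses this one.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $d<D$, $n\ge2$ and $A,\Lambda\ge C_d$. The following bounds hold for all estimators based on $X_1,\dots,X_n$, even with $d$ known and without outliers. Suprema are over $P\in\cP^{(d)}$.
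\begin{enumerate}[label=(\roman*)]
\item For $1\le t\le n^{1/d}$, \ $\sup_P\E\bigl[\frac1n\#\{i:\angle(\wh T_i,T_{X_i})>tn^{-1/d}/8\}\bigr]\ge c/t$.
\item If $\varepsilon\le cn^{-2/d}/B$ and $\wh M$ is always covered by $B\varepsilon^{-d}$ balls of radius $\varepsilon$, then $\sup_P\E\bigl[P\{z:\dist(z,\wh M)>\varepsilon\}\bigr]\ge c$.
\item The worst-case expected Hausdorff distance between $\wh M$ and the support of $P$ is at least $cn^{-1/d}$, already among uniform distributions on convex polytopes.
\end{enumerate}
\end{theorem}

\section{Discussion and open questions}

\subsection{The exceptional points}
The minimax proportion of angular errors above $tn^{-1/d}$ is bounded below by a multiple of $t^{-1}$ and above by $Ct^{-c}$. We have not optimized $c$, and its best value is open. It is also open whether a variant of \algo{} controls \emph{every} cell on the smooth model of~\cite{AB}.

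\subsection{About noise}
Suppose that each $X_i$ is moved arbitrarily by at most $n^{-2/d}$ before being observed. The points $x\pm re$ in the proof of Lemma~\ref{lem:kinks} then move by at most $r^2$, which only changes the constant $16$ there to $20$. Theorem~\ref{thm:tan} and the first bound of Theorem~\ref{thm:dim} thus remain valid. Adapting to a larger and unknown noise level, perhaps by entropic regularization, is not addressed here.

\subsection{Computation}
The polynomial in Proposition~\ref{prop:time} has high degree, and for fixed $D$ the algorithm of~\cite{AB} is much faster in $N$. Since cell masses are only needed up to a factor $2$, approximate transport solvers may do far better. We have not tested the method numerically.

\appendix

\bigskip
\noindent\textit{A convention for the proofs.} Suppose that for every $t\ge1$, a bound of size $Ct^q$ holds outside a set of mass $Ct^{-c}$, where $q$ depends only on $d$. After changing $C$ and $c$, the bound $t$ then holds outside a set of mass $Ct^{-c}$ for every $t>0$, the claim being empty for small $t$. We call this \emph{renaming $t$}.

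\section{Log-concave perturbations of the Gaussian measure}

Let $\pi=f\gamma$ be a probability measure with $f$ log-concave. Let $m$ be its mean, $\Sigma$ its covariance, and $0<s_1\le\dots\le s_D$ the eigenvalues of $\Sigma^{1/2}$. Put $s_{D+1}=1$.

We use two classical facts. First, $\Sigma\preceq I$~\cite{BL}. Second, one-dimensional marginals of $\pi$ are log-concave, and a centered log-concave variable $\xi$ satisfies $\E\xi^4\le C_0(\E\xi^2)^2$ with $C_0$ universal~\cite{Borell}. By H\"older's inequality, $\E\xi_+=\E|\xi|/2$ is then comparable to $(\E\xi^2)^{1/2}$. The Paley--Zygmund inequality for $\xi_+$ gives a universal $c_0\in(0,1)$ such that
\begin{equation}\label{eq:PZ}
\pi\bigl\{y:\langle y-m,v\rangle\ge c_0|\Sigma^{1/2}v|\bigr\}\ge c_0\qquad\text{for all }v\in\R^D.
\end{equation}

Let $W$ be spanned by the first $d$ eigenvectors, so that $|\Sigma^{1/2}v|\ge s_{d+1}|W^\perp v|$. For any $d$-dimensional subspace $T$, this gives
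\begin{equation}\label{eq:linalg}
s_{d+1}\,\angle(W,T)\le\|\Sigma^{1/2}T\|,\qquad
|\Sigma^{1/2}v|\ge s_{d+1}|T^\perp v|-\|\Sigma^{1/2}T\|\,|v| .
\end{equation}
These two inequalities hold for every positive definite matrix $\Sigma$.

\begin{lemma}[Thin in $d$ directions implies wide in the others]\label{lem:gauss}
Let $T$ be a $d$-dimensional subspace, $h>0$ and $t\ge1$. Assume that
\[
\pi\{f\le th^{-d}\}\ge\tfrac12\qquad\text{and}\qquad\|\Sigma^{1/2}T\|\le t(1+|m|)^2h .
\]
Then, with $b=C_dt^{d+2}$,
\[
e^{|m|^2/8}\le b,\qquad h/b\le s_1\le s_d\le\|\Sigma^{1/2}T\|\le bh,\qquad s_{d+1}\ge1/b .
\]
\end{lemma}

\begin{proof}
Let $k=\min(d+1,D)$, and let $e_1,\dots,e_k$ be orthonormal eigenvectors for $s_1,\dots,s_k$. If $m$ is not in their span, add a unit vector $e_0$ orthogonal to them so that the span $F$ of all these vectors contains $m$, and put $s_0=1$. Consider
\[
\Omega=\bigl\{y:|\langle y-m,e_j\rangle|\le2\sqrt{k+1}\,s_j\text{ for all these }j\bigr\}.
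\]
Chebyshev's inequality and $\Sigma\preceq I$ give $\pi(\Omega)\ge3/4$. Hence $1/4\le th^{-d}\gamma(\Omega)$. On $\Omega$ we have $|Fy-m|\le2(k+1)$, so $|Fy|^2\ge|m|^2/2-C_d$. Integrating the Gaussian density on $F$ yields $\gamma(\Omega)\le C_ds_1\cdots s_ke^{-|m|^2/4}$. Therefore
\[
e^{|m|^2/4}\le C_d\,th^{-d}s_1\cdots s_d\,s_{d+1}.
\]
Put $q=(1+|m|)^2$. By the min-max principle, $s_d\le\|\Sigma^{1/2}T\|\le tqh$. Since $q^{d+1}\le C_de^{|m|^2/8}$, we obtain
\[
q^2e^{|m|^2/8}\le C_dt^d(s_1/h)\,s_{d+1}\le C_dt^{d+1}q\,s_{d+1}.
\]
As $q\ge1\ge s_{d+1}$, the first inequality bounds $s_1$ from below. The second bounds $q$, $e^{|m|^2/8}$ and $1/s_{d+1}$ by $C_dt^{d+1}$.
\end{proof}

\section{Geometry of layers with bounded first variation}\label{app:geo}

Fix $\mu=\theta\,\cH^d|_M\in\cV^{(d)}(A,\Lambda)$. By the Riesz theorem, there is a measure $\sigma$ on $\overline M$ of mass at most $\Lambda$ such that $|\int\dv_M\xi\dd\mu|\le\int|\xi|\dd\sigma$ for all $\mathcal C^1$ fields $\xi$. The area bound gives
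\begin{equation}\label{eq:area}
\mu\{\theta\le\theta_0\}\le A\theta_0\qquad\text{for all }\theta_0>0.
\end{equation}
For $\phi\in\mathcal C^2(\R^D)$, write $\cL\phi(x)=\dv_M\nabla\phi(x)=\tr(T_x\nabla^2\phi(x))$.

We first build a convex function with a crease along most of $M$. We then build a random walk on $M$, with steps of size $h$, along which convex functions increase by only $O(h^2)$ on average. Together they force most steps to be tangent up to $O(h^2)$.

\subsection{An isoperimetric estimate}

For a nonnegative $\rho\in L^1(\mu)$, let $\Lambda(\rho)$ be the supremum of $\int\rho\,\dv_M\xi\dd\mu$ over $\mathcal C^1$ fields with $|\xi|\le1$. The next lemma is a known form of the inequality of Allard and Michael--Simon~\cite{Allard,MS,MenneScharrer}. We recall the proof to show that the constant does not depend on $D$.

\begin{lemma}\label{lem:MS}
For all $\lambda>0$,
\[
\int_{\{\rho\theta>\lambda\}}\rho\dd\mu\le C_d\,\Lambda(\rho)\Bigl(\frac1\lambda\int\rho\dd\mu\Bigr)^{1/d}.
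\]
\end{lemma}

\begin{proof}
We may assume that $\nu=\rho\mu$ is nonzero and that its first variation measure $\sigma_\rho$ has finite mass $\Lambda(\rho)$. The monotonicity formula~\cite[5.1]{Allard} gives, for all $x$ and $0<s<R$,
\[
s^{-d}\nu(\B(x,s))\le R^{-d}\nu(\B(x,R))+\int_s^Rr^{-d}\sigma_\rho(\B(x,r))\dd r .
\]
Let $\omega_d$ be the volume of the unit ball of $\R^d$, and define $R$ by $\omega_d\lambda R^d=2\nu(M)$. By rectifiability, $\nu$ has $d$-dimensional density $\rho\theta$ at $\nu$-almost every point. So for $\nu$-almost every $x\in\{\rho\theta>\lambda\}$, the number $S=\sup_{r>0}r^{-d}\nu(\B(x,r))$ is finite and exceeds $\omega_d\lambda$.

For $r\ge R$, the ratio $r^{-d}\nu(\B(x,r))$ is at most $S/2$. Hence $S/2\le\int_0^Rr^{-d}\sigma_\rho(\B(x,r))\dd r$, and some $r\le R$ satisfies
\[
2R\,\sigma_\rho(\B(x,r))\ge Sr^d\ge5^{-d}\nu(\B(x,5r)).
\]
Vitali's covering lemma gives $\nu\{\rho\theta>\lambda\}\le2\cdot5^dR\,\Lambda(\rho)$.
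\end{proof}

\subsection{A convex function creased along the layer}

\begin{lemma}\label{lem:barrier}
Let $t\ge1$ and $\eta>0$. There are a convex $t$-Lipschitz function $u$ and a Borel set $G\subset M$ with $\mu(G)\ge1-Ct^{-c}$ that have the following property. For each $x\in G$, there is a vector $p$ with $|p|\le t$ such that
\[
u(z)\ge u(x)+\langle p,z-x\rangle+|T_x^\perp(z-x)|-\eta\qquad\text{for all }z\in M .
\]
The constants do not depend on $\eta$.
\end{lemma}

\begin{proof}
\textit{Step 1: entropic transport.}
Let $h\in(0,1]$. The quadratic cost is $\mu\otimes\gamma$-integrable. By the existence theorem for entropic potentials~\cite[Theorem~4.2]{Nutz}, there are measurable real functions $\varphi,\psi$ such that
\[
f(x,y)=\exp\bigl(h^{-2}(\langle x,y\rangle-\varphi(x)-\psi(y))\bigr)
\]
is the density, with respect to $\mu\otimes\gamma$, of a coupling of $\mu$ and $\gamma$.

We use the equation $\int f(x,y)\dd\mu(x)=1$ to define $\psi$ at every $y$. As $M$ is bounded, $\psi$ is finite, convex and Lipschitz. We then use $\int f(x,y)\dd\gamma(y)=1$ to define $\varphi$ at every $x\in\R^D$, which makes $\varphi$ smooth and convex. Each $f(x,\cdot)$ is log-concave. Differentiating under the integral shows that $\pi_x=f(x,\cdot)\gamma$ has mean $m(x)=\nabla\varphi(x)$ and covariance $\Sigma(x)=h^2\nabla^2\varphi(x)$. In particular,
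\begin{equation}\label{eq:trace}
\|\Sigma(x)^{1/2}T_x\|^2\le\tr(T_x\Sigma(x))=h^2\cL\varphi(x).
\end{equation}

\textit{Step 2: tangential variances.}
Let $L>0$ be such that the open set $\{|m|<L\}$ is nonempty. The function $\inf_z(\varphi(z)+L|\cdot-z|)$ is convex, $L$-Lipschitz, and equal to $\varphi$ on that set. Apply Definition~\ref{def:geo}~ii) to the gradients of its mollifications, whose tangential divergences are nonnegative. Fatou's lemma gives $\int_{\{|m|<L\}}\cL\varphi\dd\mu\le L\Lambda$. Integrating against $2(1+L)^{-3}\dd L$, we get
\begin{equation}\label{eq:weighted}
\int\frac{\cL\varphi}{(1+|m|)^2}\dd\mu\le\Lambda .
\end{equation}

\textit{Step 3: size of the density.}
Put $S^2=\int(1+|m|)^2\dd\mu$. This is finite, because $\int|m|^2\dd\mu\le D$ by Jensen's inequality. Since $\nabla_xf=h^{-2}(y-m(x))f$, the product rule gives
\[
\Lambda(f(\cdot,y))\le h^{-2}\int|T_x(y-m(x))|f(x,y)\dd\mu(x)+\int f(x,y)\dd\sigma(x).
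\]
By the Cauchy--Schwarz inequality, \eqref{eq:trace} and \eqref{eq:weighted}, the $\gamma$-integral of the right side is at most
\[
h^{-1}\int\sqrt{\cL\varphi}\dd\mu+\Lambda\le2\Lambda S/h .
\]
Apply Lemma~\ref{lem:MS} to each $f(\cdot,y)$ with $\lambda=(tS/h)^d$, integrate in $y$, and use \eqref{eq:area} with $\theta_0=1/t$. It follows that the coupling gives mass at most $C/t$ to $\{f>t^{d+1}S^dh^{-d}\}$. By Markov's inequality and \eqref{eq:weighted}, there is a Borel set $G$ with $\mu(G)\ge1-C/t$ on which
\[
\pi_x\{f(x,\cdot)\le t^{d+1}S^dh^{-d}\}\ge\tfrac12\qquad\text{and}\qquad\cL\varphi\le t(1+|m|)^2 .
\]
Lemma~\ref{lem:gauss} thus applies to $\pi_x$ and $T_x$ for $x\in G$, with $b=C_d(t^{d+1}S^d)^{d+2}$.

In particular, $\mu\{|m|^2>C_d(1+\log S+\log t)\}\le C/t$ for all $t\ge1$. Integrating this tail gives $S^2\le C(1+\log S)$. Hence $S\le C$, independently of $D$ and $h$, and we may take $b=Ct^{(d+1)(d+2)}$.

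\textit{Step 4: the crease.}
For all $x$ and $z$, \eqref{eq:PZ} gives
\begin{align*}
\varphi(z)-\varphi(x)-\langle m(x),z-x\rangle
&=h^2\log\int e^{\langle y-m(x),z-x\rangle/h^2}\dd\pi_x(y)\\
&\ge c_0|\Sigma(x)^{1/2}(z-x)|+h^2\log c_0 .
\end{align*}
So the function
\[
u_0(z)=\sup_{x\in G}\Bigl(\varphi(x)+\langle m(x),z-x\rangle+c_0|\Sigma(x)^{1/2}(z-x)|\Bigr)
\]
satisfies $u_0\le\varphi+h^2|\log c_0|$. (If $G$ is empty, there is nothing to prove.) It is convex and $Cb$-Lipschitz, as $|m|\le Cb$ on $G$ and $\Sigma\preceq I$. For $x\in G$ and $z\in M$, \eqref{eq:linalg} yields
\[
u_0(z)\ge u_0(x)+\langle m(x),z-x\rangle+\frac{c_0}b|T_x^\perp(z-x)|-bh\diam M-h^2|\log c_0| .
\]
Take $u=(b/c_0)u_0$, choose $h$ small enough, and rename $t$.
\end{proof}

\subsection{A random walk on the layer}

The walk is given by the resolvent of the Dirichlet energy of $\mu$, a standard construction~\cite{FOT}.

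\begin{lemma}\label{lem:kernel}
For $0<h\le1$, there are a Markov kernel $\K$ on $M$ that preserves $\mu$, and a function $\Lambda_h\ge0$ with $\int\Lambda_h\dd\mu\le\Lambda$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item For all $x\in M$ and all $1$-Lipschitz $\phi\in\mathcal C^2(\R^D)$,
\[
\bigl|\K\phi(x)-\phi(x)-h^2\K(\cL\phi)(x)\bigr|\le h^2\Lambda_h(x).
\]
\item For all $t\ge1$ and all Borel sets $E\subset M\times M$, with sections $E_x$,
\[
\int\K(x,E_x)\dd\mu(x)\le th^{-d}(\mu\otimes\mu)(E)+Ct^{-c}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Construction.}
Let $\mathbb H$ be the closure of $\{(g,T_x\nabla g):g\in\mathcal C^1(\R^D)\}$ in $L^2(\mu)\times L^2(\mu;\R^D)$. We write $g$ for a pair $(g,\partial g)\in\mathbb H$; we do not need $\partial g$ to be determined by $g$. By approximation, $\partial g(x)\in T_x$ almost everywhere, and $\mathbb H$ is stable under $\mathcal C^1$ maps with bounded derivative, with the usual chain rule. For $f\in L^2(\mu)$, the Riesz theorem gives a unique $\rho\in\mathbb H$ such that
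\begin{equation}\label{eq:resolvent}
\int\bigl(\rho g+h^2\langle\partial\rho,\partial g\rangle\bigr)\dd\mu=\int fg\dd\mu\qquad\text{for all }g\in\mathbb H .
\end{equation}
The operator $\K f=\rho$ is bounded and symmetric on $L^2(\mu)$, and $\K1=1$. If $f\ge0$, test \eqref{eq:resolvent} with $g=\Phi(\rho)$, where $\Phi$ is nondecreasing, negative on $(-\infty,0)$ and zero elsewhere. This gives $\int\rho\,\Phi(\rho)\dd\mu\le0$, so $\rho\ge0$. Thus $\K$ is a symmetric Markov operator. Since $M$ is a standard Borel space, it is given by a Markov kernel, which preserves $\mu$.

\textit{Integration by parts.}
Let $g_1,\dots,g_J\in\mathbb H$ satisfy $\sum_j|g_j|\le1$, and let $\xi_j$ be $\mathcal C^1$ fields with $|\xi_j|\le1$. We claim that
\begin{equation}\label{eq:ibp}
\Bigl|\sum_j\int\bigl(g_j\dv_M\xi_j+\langle\partial g_j,\xi_j\rangle\bigr)\dd\mu\Bigr|\le\Lambda .
\end{equation}
Approximate $g=(g_j)$ in $\mathbb H^J$ by $\mathcal C^1$ maps $g^k$. Let $\chi:\R^J\to[0,1]$ be smooth, equal to $1$ near the unit $\ell^1$-ball, and supported in the $\ell^1$-ball of radius $1+\eta$. Then $\chi(g^k)g^k\to g$ in $\mathbb H^J$. Apply Definition~\ref{def:geo}~ii) to $\sum_j\chi(g^k)g_j^k\xi_j$, then let $k\to\infty$ and $\eta\to0$. This proves \eqref{eq:ibp}.

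In the rest of the proof, $(B_j)$ is a finite Borel partition of $M$, $p_j=\mu(B_j)$ and $\rho_j=\K\mathbf 1_{B_j}$. Note that $\rho_j\ge0$, $\sum_j\rho_j=1$ and $\int\rho_j\dd\mu=p_j$.

\textit{Proof of (i).}
Put $R\phi=h^{-2}(\K\phi-\phi)-\K(\cL\phi)$. Let $\Lambda_h$ be the supremum of $R\phi$ over the $1$-Lipschitz $\phi\in\mathcal C^2$, a family that is closed under change of sign. Since $M$ is bounded, a countable subfamily gives the same supremum. For finitely many such functions $\phi_j$, symmetry, \eqref{eq:resolvent} and \eqref{eq:ibp} give
\[
\sum_j\int_{B_j}R\phi_j\dd\mu=-\sum_j\int\bigl(\langle\partial\rho_j,\nabla\phi_j\rangle+\rho_j\dv_M\nabla\phi_j\bigr)\dd\mu\le\Lambda .
\]
Choose the partition so that $R\phi_j$ is the largest on $B_j$. Then $\int\max_jR\phi_j\dd\mu\le\Lambda$, and monotone convergence gives $\int\Lambda_h\dd\mu\le\Lambda$.

\textit{Proof of (ii).}
Ignore the indices with $p_j=0$. Let $\Phi$ be $\mathcal C^1$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $0\le\Phi'\le2$. For $\lambda>0$, put $g_j=\lambda p_j\Phi(\rho_j/(\lambda p_j))$, so that $0\le g_j\le\min(\rho_j,\lambda p_j)$. Testing the equation of $\rho_j$ with $g_j$ gives
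\[
h^2\int|\partial g_j|^2\dd\mu\le2h^2\int\langle\partial\rho_j,\partial g_j\rangle\dd\mu\le2\lambda p_j^2 .
\]
Moreover, $\partial g_j$ vanishes outside $\{\rho_j>\lambda p_j\}$, a set of mass at most $1/\lambda$. Hence $\int|\partial g_j|\dd\mu\le\sqrt2p_j/h$, and \eqref{eq:ibp} gives $\sum_j\Lambda(g_j)\le C/h$.

On $\{2\lambda p_j\le\rho_j<4\lambda p_j\}$ we have $g_j=\lambda p_j\ge\rho_j/4$. Lemma~\ref{lem:MS}, applied to $g_j$ at level $\lambda p_j\theta_0$, therefore yields
\[
\sum_j\int_{\{2\lambda p_j\le\rho_j<4\lambda p_j,\ \theta>\theta_0\}}\rho_j\dd\mu\le Ch^{-1}(\lambda\theta_0)^{-1/d}.
\]
Take $\theta_0=t^{-1/2}$, sum over $2\lambda=2^kth^{-d}$ for $k\ge0$, and use \eqref{eq:area}. We obtain
\[
\sum_j\int_{\{\rho_j\ge th^{-d}p_j\}}\rho_j\dd\mu\le Ct^{-1/(2d)}.
\]
For $E=\bigcup_jB_j\times E_j$, the left side of (ii) equals $\sum_j\int_{E_j}\rho_j\dd\mu$, so (ii) holds. These sets form a generating algebra, and the monotone class theorem concludes.
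\end{proof}

\subsection{Flatness of the steps}

Applying Lemma~\ref{lem:kernel}(i) to linear functions gives
\begin{equation}\label{eq:drift}
\Bigl|\int(z-x)\,\K(x,\mathrm dz)\Bigr|\le h^2\Lambda_h(x).
\end{equation}
If $u$ is convex and $L$-Lipschitz, Jensen's inequality then gives $\K u-u\ge-Lh^2\Lambda_h$. Since $\K u-u$ has $\mu$-integral zero,
\begin{equation}\label{eq:convex}
\int|\K u-u|\dd\mu\le2L\Lambda h^2 .
\end{equation}
Define
\[
\beta(x)=1+\Lambda_h(x)+h^{-2}\int|T_x^\perp(z-x)|\,\K(x,\mathrm dz).
\]

\begin{lemma}\label{lem:flat}
We have $\mu\{\beta>t\}\le Ct^{-c}$ for all $t\ge1$. Moreover, for $x\in M$ and $Z\sim\K(x,\cdot)$, the following hold with $\beta=\beta(x)$.
\begin{enumerate}[label=(\roman*)]
\item $\E|Z-x|\le C\beta h$.
\item $\mathbb P\bigl(\angle(T_Z,T_x)>\tau\bigr)\le4\beta h/\tau$ for all $\tau>0$.
\item If $F:\R^D\to[0,\infty)$ is $1$-Lipschitz, its average over $\B_{T_x}(x,2h)$ is at most $C(\E F(Z)+\beta h^2)$.
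\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ and $G$ from Lemma~\ref{lem:barrier} with $\eta=h^2$. Integrating its inequality against $\K(x,\cdot)$ and using \eqref{eq:drift}, we get for $x\in G$
\[
\int|T_x^\perp(z-x)|\,\K(x,\mathrm dz)\le|\K u-u|(x)+th^2\Lambda_h(x)+h^2 .
\]
By \eqref{eq:convex}, $\int_G\beta\dd\mu\le Ct$. Hence $\mu\{\beta>t^2\}\le Ct^{-c}+C/t$, and we rename $t$.

(i) Apply Lemma~\ref{lem:kernel}(i) to $\phi(z)=(h^2+|z-x|^2)^{1/2}$, for which $\cL\phi\le d/h$.

(ii) Write $\vartheta(z)=\angle(T_z,T_x)$ and $\delta(z)=|T_x^\perp(z-x)|$. For $s>0$, let $\phi=(s^2+\delta^2)^{1/2}$. Then $\nabla^2\phi\succeq s^2(s^2+\delta^2)^{-3/2}T_x^\perp$ and $\tr(T_zT_x^\perp)\ge\vartheta(z)^2$. So $\cL\phi\ge0$ everywhere, and $\cL\phi\ge\vartheta^2/(3s)$ where $\delta\le s$. Since $\phi-\phi(x)\le\delta$, Lemma~\ref{lem:kernel}(i) gives $\E\,\cL\phi(Z)\le\beta$. By Markov's inequality,
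\[
\mathbb P(\vartheta(Z)>\tau)\le3s\beta/\tau^2+\beta h^2/s .
\]
Take $s=\tau h$. Integrating over $\tau\in(0,1)$, we also get $\E\,\vartheta(Z)^2\le8\beta h$.

(iii) By mollification, we may assume that $F$ is smooth with bounded derivatives of all positive orders. On $T_x\simeq\R^d$, let
\[
\Gamma(v)=\int_0^\infty e^{-s}(4\pi s)^{-d/2}e^{-|v|^2/(4s)}\dd s
\]
be the fundamental solution of $1-\Delta$. It is a probability density with finite moments, it is bounded below on $\{|v|\le2\}$, and $\int|\nabla\Gamma|\le C_d$. For $v\in T_x$, put $g(v)=\int_{T_x}F(x+v+hv')\Gamma(v')\dd v'$. Then
\[
g-h^2\Delta g=F(x+\cdot),\qquad|\nabla g|\le1,\qquad\|\nabla^2g\|\le C_d/h .
\]
Let $\phi(z)=g(T_x(z-x))$. The matrix $T_x-T_xT_zT_x=T_xT_z^\perp T_x$ has norm $\vartheta(z)^2$ and rank at most $d$. Hence $\cL\phi(z)$ differs from $\Delta g(T_x(z-x))$ by at most $C_d\vartheta(z)^2/h$, and
\[
|\phi(z)-h^2\cL\phi(z)-F(z)|\le C_dh\,\vartheta(z)^2+\delta(z).
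\]
Taking expectations and using Lemma~\ref{lem:kernel}(i), we get $g(0)=\phi(x)\le\E F(Z)+C\beta h^2$. As $F\ge0$, the average in the statement is at most $C_d\,g(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}

\textit{Proof of (i).} Take $h=r/(4t)$, and let
\[
U(x)=\bigl\{z\in M:\ |z-x|\le th,\ \angle(T_z,T_x)\le th,\ |T_x^\perp(z-x)|\le th^2\bigr\}.
\]
By Lemma~\ref{lem:flat} and Markov's inequality, $\K(x,U(x))\ge1/2$ whenever $\beta(x)\le t/C$. Let $G=\{x:\mu(U(x))\ge h^d/t^2\}$ and $G'=\{\beta\le t/C\}\setminus G$. Lemma~\ref{lem:kernel}(ii), with $E=\{(x,z):x\in G',\ z\in U(x)\}$, gives $\mu(G')/2\le1/t+Ct^{-c}$. Thus $\mu(G)\ge1-Ct^{-c}$.

Choose a maximal family $x_1,\dots,x_J\in G$ such that the sets $U(x_j)$ are disjoint. Then $J\le t^2h^{-d}=4^dt^{d+2}r^{-d}$. For each $x\in G$, there are $j$ and $z\in U(x)\cap U(x_j)$, and
\[
|T_{x_j}^\perp(x-x_j)|\le|T_{x_j}^\perp(z-x_j)|+|T_x^\perp(z-x)|+\angle(T_x,T_{x_j})|z-x|\le4t^2h^2 .
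\]
So $G$ is covered by the Borel sets
\[
Q_j=\bigl\{x\in M:\ |x-x_j|\le r/2,\ \angle(T_x,T_{x_j})\le r/2,\ |T_{x_j}^\perp(x-x_j)|\le r^2/4\bigr\}.
\]
For $x,z\in Q_j$ we have $|T_z^\perp(x-z)|\le r^2/2+(r/2)r$, so each $Q_j$ is an $r$-tile. Make these sets disjoint and rename $t$.

\textit{Proof of (ii).} Take $h=r$, and let $\ell\le u$ be affine with $\ell(x)=u(x)$. The function $F=(u-\ell)/2$ is nonnegative, convex and $1$-Lipschitz. By \eqref{eq:drift}, $\K F(x)\le|\K u-u|(x)+h^2\beta(x)$. By convexity, the maximum of $F$ on $\B_{T_x}(x,h)$ is at most $2^d$ times its average on $\B_{T_x}(x,2h)$. Lemma~\ref{lem:flat}(iii) bounds this by $C(|\K u-u|(x)+h^2\beta(x))$. We conclude by \eqref{eq:convex}, Markov's inequality and the tail bound on $\beta$.

\textit{Proof of (iii).} Apply Lemma~\ref{lem:flat}(iii) with $h=r$ to $F=\dist(\cdot,M)$, for which $\K F=0$. \qed

\section{Concentration bounds}

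Let $P_n$ be the empirical measure of $X_1,\dots,X_n$. For fixed disjoint Borel sets $Q_1,\dots,Q_J$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:multi}
\E\sum_j|P_n(Q_j)-P(Q_j)|\le\sum_j\sqrt{P(Q_j)/n}\le\sqrt{J/n}.
\end{equation}
This suffices to control all convex functions at once, including those that depend on the sample. From now on, $\partial u$ denotes the subdifferential.

\begin{lemma}[Convex functions have few tangential kinks on the sample]\label{lem:kinks}
For $P\in\cP^{(d)}$ and $t\ge1$,
\[
\E\sup_u\frac1n\#\bigl\{i:\diam\bigl(T_{X_i}\partial u(X_i)\bigr)>tn^{-1/d}\bigr\}\le Ct^{-c},
\]
where $u$ ranges over the convex $1$-Lipschitz functions on $\R^D$.
\end{lemma}

\begin{proof}
Put $r=(t^2/n)^{1/d}$. By renaming $t$, it suffices to treat the threshold $16tr$. The diameters are at most $2$, so we may assume that $r\le1/2$. In particular $n\ge t$. Theorem~\ref{thm:geo}(i) provides $J\le n/t$ disjoint $r$-tiles $Q_1,\dots,Q_J$. Let $Q_0$ be the rest of $M$. This partition depends neither on $u$ nor on the sample.

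Fix $u$, and let $E_u$ be the exceptional set of Theorem~\ref{thm:geo}(ii) at radius $2r$. Suppose that a tile contains a point $z\notin E_u$, and let $\ell\le u$ be the affine function attached to $z$. Take any $x$ in this tile and any unit vector $e\in T_x$. The points $x\pm re$ lie within $2r^2$ of $\B_{T_z}(z,2r)$. Since $u-\ell$ is $2$-Lipschitz, its values at these points are at most $4tr^2+4r^2\le8tr^2$. As $(u-\ell)(x)\ge0$, all $y,y'\in\partial u(x)$ satisfy
\[
r\langle y-y',e\rangle\le u(x+re)+u(x-re)-2u(x)\le16tr^2 .
\]
Thus $\diam(T_x\partial u(x))\le16tr$ on the whole tile.

The points to be counted therefore lie in $Q_0$ or in tiles contained in $E_u$. The union of these sets has $P$-mass at most $Ct^{-c}$, because $P\le a\mu$. Its $P_n$-mass is at most $Ct^{-c}+\sum_{j=0}^J|P_n(Q_j)-P(Q_j)|$. This bound does not involve $u$, and by \eqref{eq:multi} its expectation is at most $Ct^{-c}+\sqrt{2/t}$.
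\end{proof}

\section{Algorithmic guarantees}

\begin{lemma}[Shape of the cells]\label{lem:cells}
Let $t\ge1$, $h=n^{-1/d}$ and $b=Ct^{d+2}\ge2$. In the setting of Section~\ref{sec:setting}, call $i$ \emph{good} if the matrix $\wh\Sigma=\wh\Sigma_{X_i}$ satisfies
\[
h/b\le\hat s_1\le\hat s_d\le\|\wh\Sigma^{1/2}T_{X_i}\|\le bh\qquad\text{and}\qquad1/b\le\hat s_j\le2\quad\text{for }d<j\le D+1 .
\]
Then $\E^*\bigl[\frac1n\#\{i\text{ not good}\}\bigr]\le Ct^{-c}$.
\end{lemma}

\begin{proof}
Let $\psi(y)=\max_{x\in\cX}(\langle y,x\rangle-w(x))$ and $u_L(z)=\sup_{|y|\le L}(\langle y,z\rangle-\psi(y))$. The function $u_L$ is convex and $L$-Lipschitz, and $u_L\le w$ on $\cX$. If $y\in V_x$ and $|y|\le L$, then $u_L(z)\ge w(x)+\langle y,z-x\rangle$ for all $z$. Hence
\[
V_x\cap\B(0,L)\subset\partial u_L(x).
\]
Apply Lemma~\ref{lem:kinks} to $u_L/L$ with parameter $tL$, and sum over $L=1,2,4,\dots$. Except for a fraction of indices whose $\E^*$-expectation is at most $Ct^{-c}$, the point $x=X_i$ satisfies
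\[
\diam\bigl(T_x(V_x\cap\B(0,L))\bigr)\le tL^2h\qquad\text{for all these }L .
\]
Fix such a point. Let $\pi$ be $\gamma$ conditioned on $V_x$, and let $m$ be its mean. By \eqref{eq:PZ} and a comparison of support functions, $V_x$ contains the ellipsoid $m+c_0\Sigma_x^{1/2}\B(0,1)$. This ellipsoid lies in $\B(0,1+|m|)$. Choosing $L$ between $1+|m|$ and $2(1+|m|)$ gives
\[
\|\Sigma_x^{1/2}T_x\|\le(2t/c_0)(1+|m|)^2h .
\]
The density of $\pi$ with respect to $\gamma$ is log-concave and at most $2N\le(2/\alpha)h^{-d}$. So Lemma~\ref{lem:gauss} applies with parameter $Ct$. Passing from $\Sigma_x$ to $\wh\Sigma_x$ changes each quantity by a factor of at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
In this proof, $C$ is universal. Let $q=\lceil CN^4D^2/\delta^2\rceil$, and draw $Nq$ independent vectors $Y_l\sim\gamma$. Assign exactly $q$ of them to each point of $\cX$, so as to maximize $\sum_l\langle Y_l,x(l)\rangle$. The Hungarian method solves this transportation problem, and its dual, in polynomially many operations. Let $w$ be the dual variables attached to $\cX$. By complementary slackness, $Y_l\in V_{x(l)}$. So every cell has empirical mass at least $1/N$.

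For fixed $x$ and varying $w$, the sets $V_x$ are preimages of translated orthants under the fixed map $y\mapsto(\langle y,x-x'\rangle)_{x'\ne x}$. They form a class of VC dimension at most $N$. The expected maximal deviation between empirical and Gaussian mass over this class is therefore at most $C/\sqrt q$~\cite[Theorem~8.3.23]{Vershynin}. By Markov's inequality and a union bound, all cells have Gaussian mass at least $1/(2N)$, except with probability $CN^2/\sqrt q$.

Now draw $Nq$ fresh Gaussian vectors, and let $\wh\Sigma_x$ be the empirical covariance of those that fall in $V_x$. Every cell receives at least $q/4$ of them, except with probability $Ne^{-q/16}$. Given their number, they are i.i.d.\ with a log-concave law of covariance $\Sigma_x$. By the fourth moment bound, the expected squared Frobenius norm of $\Sigma_x^{-1/2}\wh\Sigma_x\Sigma_x^{-1/2}-I$ is then at most $CD^2/q$. All these norms are at most $1/2$, except with probability $CND^2/q$. The three failure probabilities sum to at most $\delta$ if the constant in $q$ is large enough.
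\end{proof}

\section{Proof of the main results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:tan}]
Let $i$ be good in the sense of Lemma~\ref{lem:cells}. Then $\hat s_{d+1}/\hat s_d\ge1/(b^2h)$, while every other ratio $\hat s_{j+1}/\hat s_j$ is at most $b^2$. If $b^4h<1$, it follows that $\hat d_{X_i}=d$, and \eqref{eq:linalg} gives $\angle(\wh T_{X_i},T_{X_i})\le b^2h$. If $b^4h\ge1$, the angle is trivially at most $b^4h$. In both cases it is at most $Ct^{4d+8}n^{-1/d}$, and we rename $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Subspaces of different dimensions are at angle $1$. The first claim is thus Theorem~\ref{thm:tan} with $t=n^{1/d}/2$.

For a mixture, each layer receives at least $\alpha N/2$ points, except with probability $Ke^{-\alpha N/8}$. Condition on the labels and apply the first claim to each layer, with $\alpha/2$ in place of $\alpha$. By Markov's inequality, fewer than $N/\log N$ points are mislabeled, except with probability $CN^{-c}\log N$. On this event the two sets coincide, provided that $\log N\ge4/\alpha$. Changing $C$ and $c$ absorbs the logarithm and the smaller values of $N$.
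\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
Call $i$ \emph{accurate} if $\angle(\wh T_{X_i},T_{X_i})\le r/2$, which forces $\hat d_{X_i}=d$. By Theorem~\ref{thm:tan}, the fraction of inaccurate indices has $\E^*$-expectation at most $C(nr^d)^{-c}$.

Apply Theorem~\ref{thm:geo}(i) at scale $r/2$ with parameter $(nr^d)^{1/2}$. This gives $J\le2^dn(nr^d)^{-1/2}$ tiles, which miss a $P$-mass of at most $C(nr^d)^{-c}$. If $z$ lies in the same tile as an accurate $X_i$, then
\[
|z-X_i|\le r/2\qquad\text{and}\qquad|\wh T_{X_i}^\perp(z-X_i)|\le r^2/4+r^2/4,
\]
so $\dist(z,\wh M_d(r))\le r^2$. The tiles that contain no accurate point have total $P_n$-mass at most the fraction of inaccurate indices. Their $P$-mass exceeds this by at most $\sum_j|P_n(Q_j)-P(Q_j)|$. The first claim follows from \eqref{eq:multi}.

For the second claim, let $\vartheta_i=\angle(\wh T_{X_i},T_{X_i})$, and let $\Delta_i^0$ be the average of $\dist(\cdot,M)$ over $\B_{T_{X_i}}(X_i,r)$. If $\vartheta_i<1$, matching principal vectors gives an isometry from $T_{X_i}$ to $\wh T_{X_i}$ that moves unit vectors by at most $2\vartheta_i$. Hence $\Delta_i\le\Delta_i^0+2\vartheta_ir$. This also holds if $\vartheta_i=1$, since $\Delta_i\le r$. We conclude by Theorem~\ref{thm:geo}(iii), Theorem~\ref{thm:tan} and $n^{-1/d}\le r$.
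\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use random bumps, as is usual for such bounds. Let $k=\lceil n^{1/d}\rceil$ and $h=1/k$, so that $n^{-1/d}/2\le h\le n^{-1/d}$ and $th\le1$. Divide $[0,1]^d$ into cubes of side $h$. Call $\lceil k^d/t\rceil\le2k^d/t$ of them \emph{active}, and let $v^j$ be their centers. Fix a smooth function $\chi$ supported in $(-\frac12,\frac12)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$. On the $j$-th active cube, put
\[
g(v)=th^2\chi(\bar v)(\xi_j+\eta_j\bar v_1),\qquad\bar v=(v-v^j)/h,
\]
and put $g=0$ elsewhere. The $\xi_j$ and $\eta_j$ are independent and uniform on $[-1,1]$. The \emph{core} of a cube is the part where $\bar v\in[-\frac14,\frac14]^d$.

Let $P$ be the law of $(U,g(U))\in\R^{d+1}\subset\R^D$, with $U$ uniform on $[0,1]^d$. We have $|\nabla g|\le C_d$ and $\int\|\nabla^2g\|\le C_d$. The density of $P$ on the graph is $(1+|\nabla g|^2)^{-1/2}$, so \eqref{eq:intro} shows that $P\in\cV^{(d)}(C_d,C_d)$. Write $X_i=(U_i,g(U_i))$.

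(i) Fix $i$. With probability at least $\frac34\,2^{-d}e^{-1}/t$, the point $U_i$ lies in the core of an active cube $j$, no other sample point lies in this cube, and $|g(U_i)|\le\frac34th^2$. This event is determined by the data. On it, every $\eta_j\in[-1,1]$ is compatible with exactly one $\xi_j\in[-1,1]$, and the conditional law of $\eta_j$ is still uniform.

The tangent space at $X_i$ is the graph of $v\mapsto th\eta_jv_1$. Two values $\eta,\eta'$ give spaces at angle at least $th|\eta-\eta'|/2$. So the values of $\eta_j$ for which $\angle(\wh T_i,T_{X_i})\le th/4$ form a set of diameter at most $1$. This set has conditional probability at most $1/2$. Averaging over $i$ proves (i).

(ii) Take $t=1$, and let $Z=(U,g(U))$ be a fresh point. With probability at least $2^{-d}/4$, the point $U$ lies in the core of a cube that contains no sample point. Given the data, the law of $Z$ restricted to this event has Lebesgue density at most $h^{-2}$ on $\R^{d+1}$. The $\varepsilon$-neighborhood of $\wh M$ meets $\R^{d+1}$ in a set of volume at most $C_dB\varepsilon$. Therefore
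\[
\mathbb P\bigl(\dist(Z,\wh M)>\varepsilon\bigr)\ge2^{-d}/4-C_dB\varepsilon h^{-2},
\]
which proves (ii).

(iii) Let $\kappa=(2n)^{-1/d}$. Consider the uniform laws on $[0,1]^d$ and on $[0,1]^d\cap\{\sum_lv_l\ge\kappa\}$. Both belong to the model. The removed corner has volume at most $1/(2n)$, so the laws of the two $n$-samples are at total variation distance at most $1/2$. The supports are at Hausdorff distance $\kappa/\sqrt d$. Le Cam's two-point bound concludes.
\end{proof}

\end{document}
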